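\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Koszul cycles in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Betti table of the $d$-th Veronese ring in characteristic $0$, with $d$ fixed and the number $n$ of variables growing. We prove that row $q$ begins in a homological degree of order $q^d$ whenever $q$ is at least a fixed fraction of $n$; see Theorem \ref{main}. Every row $q\geq1$ ends in a degree of order $qn^{d-1}$; see Theorem \ref{ends}. These are the orders conjectured by Ein, Erman and Lazarsfeld. In any number of variables, the regularity bound $t(d+1)$ for the $t$-th Koszul cycles of $\mm^d$ is lowered to $td+O(t^{1/3})$ for $d\geq3$; see Corollary \ref{regZ}.
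\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over a field of characteristic $0$, with maximal homogeneous ideal $\mm$. Let $d\geq3$ and $N=\dim S_d$, and set
$$H_p(e)=H_p(\mm^d,S)_{pd+e}.$$
For $e=qd+b$ the dimension of this piece of Koszul homology is the entry in column $p$ and row $q$ of the Betti table of the Veronese module $\bigoplus_jS_{jd+b}$. The problem behind the work of Bruns, Conca and R\"omer on Koszul cycles \cite{BCR1,BCR2} is to decide when it vanishes.

There is a conjectural answer. Write $e=m(d-1)+r$ with $0\leq r\leq d-2$ and put
$$D(e)=\binom{m+d}{m}-\binom{m+d-r-1}{m}-m.$$
Extending a theorem of Ein and Lazarsfeld \cite{EL}, Ein, Erman and Lazarsfeld \cite{EEL} showed that $H_p(e)\neq0$ if $0\le e\leq n(d-1)$ and
\begin{equation}\label{range}
D(e)\leq p\leq N-n-D(n(d-1)-e),
\end{equation}
and they conjectured the converse. The case $e=2d$ contains the conjecture of Ottaviani and Paoletti \cite{OP}, which Vu has proved for $d=3$ and $d=4$, see \cite{Vu}. For fixed $d$ and $e\geq d$ the two ends of (\ref{range}) have orders $e^d$ and $en^{d-1}$.

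When $n$ is fixed and $d$ grows, Park \cite{P} has shown that the rows begin at the predicted order of magnitude. His bound has the denominator $(n-1)!$, and it is empty when $d$ is fixed and $n$ is large. In that situation the bounds we know from the literature are linear in $e$: by Green's theorem \cite{G}, $H_p(e)\neq0$ implies $p\geq e-d+1$, and \cite{BCR1} improves this by $1$ for $p\geq d$. The exception is $d=2$, where the resolution is known \cite{JPW}. For the end of the linear strand see Kemeny \cite{Ke}. This paper treats fixed $d$ and growing $n$.

Section \ref{nota} introduces a Hermitian metric on the Koszul complex and computes its Laplacian. In Section \ref{bounds} we prove two explicit estimates. If $H_p(e)\neq0$ and $e\geq4(d-1)$, then
$$p\geq \frac{e^3}{24(d-1)^2}$$
for every $n$, see \ref{cubic}. For $d=3$ this is the conjectured order. It improves the regularity bound of \cite[Proposition 3.2]{BCR2} for $\mm^d$, see \ref{regZ}. In \ref{ends} we obtain the conjectured order for the end of every row.

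Section \ref{oper} contains the operator inequalities needed for the main result, which is proved in Section \ref{start}. There is a constant $C$, depending only on $d$, such that for $e\geq d$
\begin{equation}\label{mainineq}
H_p(e)\neq0\quad\Longrightarrow\quad p\geq e^d\,(2+n/e)^{-C},
\end{equation}
see \ref{main}. Thus a row $q\geq\varepsilon n$ is zero along a positive proportion of the whole resolution, whose length has order $n^d$, see \ref{proportion}. Green's theorem gives this only for $O(n)$ steps.

We do not prove the exact range (\ref{range}). For $d\geq4$ and $e=o(n)$ we also do not reach the order $e^d$.

\section{Notation and generalities}\label{nota}

We may assume $K=\CC$. Set $V=S_1$ and $W=S_d$. Then $H_p(e)$ is the homology of the Koszul complex $(\bigwedge W\otimes S,\phi)$ at $\bigwedge^pW\otimes S_e$. It is a representation of $\GL(V)$, and it remains nonzero when variables are added. Reduction modulo $x_1^d,\dots,x_n^d$ shows that $H_p(e)=0$ for $e>n(d-1)$ and that
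\begin{equation}\label{dual}
\dim H_p(e)=\dim H_{N-n-p}(n(d-1)-e),
\end{equation}
see \cite[Proposition 4.4]{BCR1}. The Schur module of a partition $\mu$ is denoted by $\mathbf S_\mu$.

Hermitian products are antilinear in the first argument. Let $d\omega=\pi^{-n}\exp(-|x|^2)\,dx$ be the Gaussian measure on $\CC^n$. For polynomials $u,v$ in $x,\bar x$ with values in a Hermitian space we set $(u,v)=\int\langle u,v\rangle\,d\omega$. We write $\|u\|$ for the resulting norm and $|u|$ for the pointwise norm. On $S$ this is Bargmann's product, for which $\partial_i$ is the adjoint of $x_i$. It induces a product on $W$ and on $\bigwedge W$.

A linear form $\lambda$ on $W$ defines a \emph{contraction} $\iota(\lambda)$ of $\bigwedge W$. Contractions anticommute, and the anticommutator $\{\iota(\lambda),\iota(\lambda')^*\}$ is the scalar $\sum_w\lambda(w)\overline{\lambda'(w)}$, where $w$ runs through an orthonormal basis. Let $\theta=\theta(x)$ be the contraction with evaluation at $x\in\CC^n$. We view $u\in\bigwedge^pW\otimes S_e$ as a polynomial map $\CC^n\to\bigwedge^pW$. Then
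$$(\phi u)(x)=\theta(x)u(x).$$

The letters $\alpha,\beta,\gamma$ denote words in $\{1,\dots,n\}$. The length of $\alpha$ is $|\alpha|$, and $x^\alpha$, $\partial^\alpha$, $\bar\partial^\alpha$ have the obvious meaning. Put $\theta_\alpha=\partial^\alpha\theta$. We have
\begin{equation}\label{car}
\{\theta(x),\theta(y)^*\}=(x\cdot\bar y)^d/d!,\qquad \{\theta(x),\theta_\alpha^*\}=x^\alpha\quad\text{for }|\alpha|=d.
\end{equation}
For $|\alpha|=d$ the $\theta_\alpha$ are constant, $\theta=\frac1{d!}\sum x^\alpha\theta_\alpha$, and $\sum\theta_\alpha^*\theta_\alpha=d!\,p$ on $\bigwedge^pW$. Finally set
$$\sigma_i(u)=\frac1{i!}\sum_{|\beta|=i}\|\theta_\beta u\|^2,\qquad 0\leq i\leq d.$$

\begin{lem}\label{parts}
Let $L$ be a Hermitian space and $u\in\bigwedge W\otimes L\otimes S_e$.
\begin{itemize}
\item[(a)] For every polynomial $v$ in $x,\bar x$ with values in $\bigwedge W\otimes L$,
$$(\phi^*u,v)=\sum_{i=0}^d\frac{(-1)^i}{i!}\sum_{|\beta|=i}(u,\theta_\beta\bar\partial^\beta v).$$
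\item[(b)] $\|\phi^*u\|^2=\binom ed\|u\|^2-\sum_{i=0}^d(-1)^i\sigma_i(u)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\phi^*=\frac1{d!}\sum_{|\alpha|=d}\theta_\alpha^*\partial^\alpha$. Integration by parts gives
$$(\phi^*u,v)=\frac1{d!}\sum_{|\alpha|=d}(u,\theta_\alpha(x-\bar\partial)^\alpha v),$$
and (a) follows on expanding.

For (b) take $v=\theta^*u$. The left side of (a) becomes $(\phi\phi^*u,u)$. The right side becomes $(u,fu)-\sum(-1)^i\sigma_i(u)$, where $f=\sum_i\frac{(-1)^i}{i!}\sum_\beta\{\theta_\beta,\theta_\beta^*\}$ is a polynomial in $|x|^2$. Hence $(u,fu)=c\|u\|^2$ with $c$ independent of $u$. For $u=x_1^e\in\bigwedge^0W\otimes S_e$ all $\sigma_i$ vanish, and one finds $c=\binom ed$.
\end{proof}

We call $u\in\bigwedge^pW\otimes S_e$ \emph{harmonic} if $\phi u=\phi^*u=0$. The harmonic elements form a representation isomorphic to $H_p(e)$. By \ref{parts} they satisfy $\sigma_0(u)=0$ and
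\begin{equation}\label{harm}
\binom ed\|u\|^2=\sum_{i=0}^d(-1)^i\sigma_i(u).
\end{equation}
This is the identity behind Garland's method \cite{Ga}, written for the Koszul complex. For $d=2$ it is a Casimir identity, which was used for matching complexes by Dong and Wachs \cite{DW}.

\section{Bounds for Koszul cycles}\label{bounds}

The first lemma compares a syzygy with its hyperplane section. A filtration of the same kind, along a rational normal curve of hyperplanes, is the basis of \cite{P}.

\begin{lem}\label{section}
Assume $n\geq2$, $H_p(e)\neq0$ and $H_p(e+1)=0$. Let $H'$ denote the Koszul homology in $n-1$ variables. Then there are $p'$ and $\mu$ such that $\mathbf S_\mu$ occurs in $H'_{p'}(e-d+1)$ and $p\geq p'+\mu_1$.
\end{lem}

\begin{proof}
Let $P\subset\GL(V)$ be the stabilizer of the line $\ell=\CC x_1$. Let $U$ be the homology of $\bigwedge W\otimes S/\ell S$ at $\bigwedge^{p+1}W\otimes(S/\ell S)_{e-d+1}$. Since $H_p(e+1)=0$, the sequence $0\to\ell\otimes S\to S\to S/\ell S\to0$ gives a surjection of $P$-modules $U\to\ell\otimes H_p(e)$.

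The subspace $\ell S_{d-1}$ of $W$ annihilates $S/\ell S$. So $U$ has a $P$-stable filtration with quotients
$$\ell^{\otimes j}\otimes\textstyle\bigwedge^jS_{d-1}\otimes H'_{p+1-j}(e-d+1).$$
Take the smallest term of the filtration that has nonzero image in $\ell\otimes H_p(e)$. It yields an index $j$, a constituent $\mathbf S_\mu(V/\ell)$ of $H'_{p+1-j}(e-d+1)$ and a nonzero $P$-linear map
$$\ell^{\otimes(j-1)}\otimes\mathbf S_\mu(V/\ell)\longrightarrow\Hom(\textstyle\bigwedge^jS_{d-1},H_p(e)).$$
The target is a $\GL(V)$-module. It thus contains a highest weight vector of weight $(j-1,\mu_1,\mu_2,\dots)$, and therefore $j-1\geq\mu_1$. Take $p'=p+1-j$.
\end{proof}

\begin{lem}\label{casimir}
If $e\geq d+3$ and $\mathbf S_\mu$ occurs in $H_p(e)$, then
$$\mu_1\geq\frac{e^2}{3(d-1)}-\frac{3(d-1)p}{e}.$$
\end{lem}

\begin{proof}
Let $u$ be harmonic of type $\mu$ with $\|u\|=1$. Let $\hat u\in\bigwedge^{p-1}W\otimes W\otimes S_e$ be its image under comultiplication, so that $\|\hat u\|^2=p$. We write the elements of $W\otimes S_e$ as forms of bidegree $(d,e)$ in $(y,x)$ and set $E=\sum x_a\,\partial/\partial y_a$. Taylor's formula gives $\sigma_{d-k}(u)=\|E^k\hat u\|^2/k!^2$.

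We have $W\otimes S_e=\bigoplus_{j=0}^d\mathbf S_{(d+e-j,j)}$. Let $p_j$ be the squared norm of the $j$-th component of $\hat u$. The operators $E,E^*$ generate $\mathfrak{sl}_2$, and that component lies in weight $e-d$ of modules with highest weight $d+e-2j$. Hence
$$\sigma_{d-k}(u)=\sum_j\binom{d-j}{k}\binom{e-j+k}{k}p_j.$$
Substituting in (\ref{harm}) and summing over $k$ we get
$$\binom ed=\sum_j(-1)^j\binom{e-j}{d-j}p_j.$$
Here $p_0=0$ because $\sigma_0(u)=0$.

Set $r_j=\binom{e-j}{d-j}/((d-j)(e-j+1))$. With $a=d-j\geq2$ and $b=e-j\geq a+3$ one has $r_{j+1}/r_j=a^2(b+1)/((a-1)b^2)\leq1$. So $r_2\geq\dots\geq r_{d-1}\geq1/2$, and
$$\binom ed\leq p+r_2\,\sigma_{d-1}(u)\leq r_2\,(2p+\sigma_{d-1}(u)).$$

Expanding $E^*E$ shows that $\sigma_{d-1}(u)=dp+(u,\Omega u)$, where $\Omega=\sum e_{ab}\otimes e_{ba}$ is the split Casimir operator of $\mathfrak{gl}(V)$ on $\bigwedge^pW\otimes S_e$. On $\mathbf S_\mu\subset\mathbf S_\nu\otimes S_e$ it acts as the sum of the contents of the boxes of $\mu/\nu$, minus $\binom e2$. These $e$ boxes lie in distinct columns, so $(u,\Omega u)\leq e(\mu_1-e)$. Altogether
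$$\frac{(d-2)e(e-1)^2}{d(d-1)}\leq(d+2)p+e(\mu_1-e).$$
The claim follows, since $(d-2)/d\geq1/3$ and $d+2\leq3(d-1)$.
\end{proof}

\begin{thm}\label{cubic}
If $e\geq4(d-1)$ and $H_p(e)\neq0$, then $p\geq e^3/(24(d-1)^2)$.
\end{thm}

\begin{proof}
We use induction on $n$; for $n\leq3$ there is nothing to prove. We may take $e$ maximal for the given $p$. Write $e=(y+1)(d-1)$ with a real number $y\geq3$. By \ref{section} and \ref{casimir} there is a $p'$ with $H'_{p'}(y(d-1))\neq0$ and
$$p\geq(1-3/y)p'+(d-1)y^2/3.$$
We must show that $p\geq(d-1)(y+1)^3/24$. For $y\leq4$ this holds because $8y^2\geq(y+1)^3$. For $y>4$ we have $p'\geq(d-1)y^3/24$ by induction. Then $p\geq(d-1)(y^3+5y^2)/24$, which suffices.
\end{proof}

\begin{cor}\label{regZ}
Let $Z_t=Z_t(\mm^d,S)$ be the module of Koszul cycles. For all $n$ and $t$,
$$\reg Z_t\leq td+4d+3(d^2t)^{1/3}.$$
\end{cor}

\begin{proof}
By \ref{cubic} the right side bounds the top degree of $H_t=H_t(\mm^d,S)$. The exact sequence $0\to Z_{t+1}\to\bigwedge^{t+1}W\otimes S\to Z_t\to H_t\to0$ gives
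$$\reg Z_{t+1}\leq\max\{(t+1)d,\ \reg Z_t+1,\ \reg H_t+2\}.$$
Now use induction on $t$.
\end{proof}

\begin{rem}
The squarefree weight space of $H_p(n-pd)$ is the reduced homology, in dimension $p-1$, of the matching complex of the complete $d$-uniform hypergraph on $n$ vertices. By \ref{cubic} the reduced rational homology of this complex lies in its top $O(n^{1/3})$ dimensions.
\end{rem}

We turn to the other end of the rows.

\begin{thm}\label{ends}
If $H_p(e)\neq0$, then
$$p+n\leq\frac{e+(d-1)^2}{d(d-1)}\binom{dn-e+d-2}{d-1}.$$
So for $d\leq e\leq n(d-1)$ the largest such $p$ has order $en^{d-1}$, with constants depending only on $d$.
\end{thm}

\begin{proof}
Set $p'=N-n-p$ and $e'=n(d-1)-e$. By (\ref{dual}) there is a harmonic $u\in\bigwedge^{p'}W\otimes S_{e'}$ with $\|u\|=1$. Let $\phi_\beta$ be multiplication by $\theta_\beta$ on $\bigwedge W\otimes S$, and set $T_i=\frac1{i!}\sum_{|\beta|=i}\|\phi_\beta^*u\|^2$. Then $T_0=0$ and $T_d=N-p'=p+n$.

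For multiplication operators $f,g$ on $S$, the Leibniz rule reads $f^*g=\sum_\beta\frac1{|\beta|!}(\partial^\beta g)(\partial^\beta f)^*$. Applied to the coefficients of $\theta$ and of the $\theta_a$, it gives
$$\|\theta^*u\|^2=\sum_iT_i,\qquad\sum_{a=1}^n\|\theta_a^*u\|^2=\sum_i i\,T_i.$$
By (\ref{car}) we have $\{\theta,\theta^*\}=|x|^{2d}/d!$ and $\sum_a\{\theta_a,\theta_a^*\}=(n+d-1)|x|^{2d-2}/(d-1)!$. Since $\theta u=0$, it follows that
$$(d-1)T_d\leq\sum_i(i-1)T_i\leq(n+d-1)\binom{n+e'+d-2}{d-1}-\binom{n+e'+d-1}{d}.$$
This is the asserted inequality. The lower bound of the same order is (\ref{range}).
\end{proof}

\section{Inequalities for contractions}\label{oper}

The Casimir operator controls only $\sigma_{d-1}$. To get beyond \ref{cubic} we have to bound each $\sigma_j$ with $j\geq2$ in terms of $\sigma_{j+1}$. From now on $C$ denotes positive constants that depend only on $d$.

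A family of contractions $\eta_a=\iota(\lambda_a)$ is \emph{$M$-bounded} if $\sum_a|\lambda_a(w)|^2\leq M\|w\|^2$ for all $w\in W$. Its Gram matrix $g_{ab}=\{\eta_a,\eta_b^*\}$ then satisfies $0\leq g\leq M$, and each $\eta_a$ has norm at most $\sqrt M$.

An $s\times s$ matrix $G$ of operators on a Hermitian space $L$ is regarded as an operator on $L^s$. We set $\tr G=\sum G_{aa}$. The partial transpose $G^T$ has entries $(G^T)_{ab}=G_{ba}$; it need not be positive when $G$ is. We use the following form of Schur's product theorem:
\begin{equation}\label{schur}
F\geq0,\ G\geq0\quad\Longrightarrow\quad\sum_{a,b}F_{ab}\otimes G_{ab}\geq0.
\end{equation}
To see it, factor $F=X^*X$ and $G=Y^*Y$.

\begin{lem}\label{matrix}
Let $(\eta_{ab})$, $1\leq a\leq r$, $1\leq b\leq s$, be $M$-bounded, and set $G_{bc}=\sum_a\eta_{ab}^*\eta_{ac}$. Then $0\leq G\leq M(r+s)$ and $G^T\geq-Ms$. In particular, the operator matrix $(\eta_{ab})$ has squared norm at most $M(r+s)$.
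\end{lem}

\begin{proof}
Assume $M=1$. The map $(\lambda_{ab}):W\to\CC^{rs}$ is the first component of an isometry $W\to\CC^{rs}\oplus W$. The induced isometry $J$ of exterior algebras satisfies $\iota_{ab}J=J\eta_{ab}$, where the $\iota_{ab}$ are the contractions with the coordinates of $\CC^{rs}$. So $G$ and $G^T$ are compressions of the corresponding matrices for the $\iota_{ab}$, and we may assume that the $\lambda_{ab}$ are orthonormal.

Then the $G_{bc}$ define a representation of $\mathfrak{gl}_s$ whose highest weights $\nu$ satisfy $r\geq\nu_1\geq\dots\geq\nu_s\geq0$. On the part of type $\nu$, the operator $G^T$ is the split Casimir operator of $\CC^s\otimes\mathbf S_\nu$, and $-G$ is that of $(\CC^s)^*\otimes\mathbf S_\nu$. So the eigenvalues of $G^T$ are among the numbers $\nu_i-i+1$, and those of $G$ are among the numbers $\nu_i+s-i$.
\end{proof}

\begin{lem}\label{ppt}
Let $(\eta_\alpha)_{|\alpha|=d}$ be $M$-bounded and $\varepsilon\geq0$. For $l=1,\dots,d$ let $G^l$ be an $n\times n$ matrix of operators with $G^l\geq0$ and $(G^l)^T\geq-\varepsilon$. Then
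$$\sum_{\alpha,\beta}\eta_\alpha\eta_\beta^*\otimes\bigotimes_{l=1}^dG^l_{\alpha_l\beta_l}\ \leq\ M\cdot1\otimes\bigotimes_{l=1}^d(\tr G^l+n\varepsilon).$$
\end{lem}

\begin{proof}
Let $F=\bigotimes_l(G^l+\varepsilon)$, a matrix indexed by words of length $d$. Then $F\geq\bigotimes_l G^l$ and $F^T\geq0$. By (\ref{schur}) the left side is at most
$$\sum\eta_\alpha\eta_\beta^*\otimes F_{\alpha\beta}=\sum g_{\alpha\beta}\otimes F_{\alpha\beta}-\sum\eta_\beta^*\eta_\alpha\otimes(F^T)_{\beta\alpha}.$$
By (\ref{schur}) again, the last sum is positive semidefinite and the one before it is at most $M\otimes\tr F$.
\end{proof}

Now let $|x|=1$. For each $i$ the family $(\theta_\gamma(x))_{|\gamma|=i}$ is $d!$-bounded. Indeed, $|f(x)|\leq\|f\|$ for every form $f$, and $\sum_\gamma\|\partial^\gamma w\|^2\leq d!\,\|w\|^2$. Hence the operators
$$A_i=n^{-i}\sum_{|\gamma|=i}\theta_\gamma^*\theta_\gamma$$
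satisfy $0\leq A_i\leq C$. Fix $j$ with $2\leq j\leq d-1$, and define for $1\le a,b\le n$
$$\xi_a=n^{-j}\sum_{|\gamma|=j}\theta_\gamma^*\theta_{\gamma a},\qquad
G_{ab}=\xi_a^*\xi_b,\qquad
G'_{ab}=n^{-j-1}\sum_{|\gamma|=j}\theta_{\gamma a}^*\theta_{\gamma b}.$$
Then $G\geq0$, $G'\geq0$ and $\tr G'=A_{j+1}$. Euler's formula gives
\begin{equation}\label{euler}
\sum_ax_a\xi_a=(d-j)A_j.
\end{equation}

\begin{lem}\label{xi}
For $|x|=1$ one has:
\begin{itemize}
\item[(a)] $G^T\geq-Cn^{-2}$ and $(G')^T\geq-Cn^{-2}$;
\item[(b)] $\tr G\leq C$;
\item[(c)] $\tr G=R+Q$, where $0\leq R\leq C/n$ and $Q$ is a linear combination of products $\eta_1^*\eta_2^*\eta_3\eta_4$ with contractions $\eta_i$.
\end{itemize}
\end{lem}

\begin{proof}
By \ref{matrix} we have $(G')^T\geq-Cn^{-j}$, and $j\geq2$.

For $G$ we compute $\xi_b^*\xi_a=\xi_a\xi_b^*+\Gamma_{ba}-\Gamma'_{ab}$, where
$$\Gamma_{ab}=n^{-2j}\sum_{\beta,\gamma}\{\theta_\beta,\theta_\gamma^*\}\,\theta_{\beta a}^*\theta_{\gamma b},\qquad
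\Gamma'_{ab}=n^{-2j}\sum_{\beta,\gamma}\{\theta_{\gamma a},\theta_{\beta b}^*\}\,\theta_\gamma^*\theta_\beta.$$
The matrix $(\xi_a\xi_b^*)$ is positive semidefinite. Taking the square root of the Gram matrix of the $\theta_\gamma$, we see that $n^{2j}\Gamma$ is a matrix as in \ref{matrix}, for a $C$-bounded family with $r=n^j$ and $s=n$. So $\Gamma^T\geq-Cn^{1-2j}$, and $R=\tr\Gamma$ satisfies $0\leq R\leq Cn^{1-j}$. The Gram matrix of the $\theta_{\gamma a}$ is bounded, so for $z=(z_a)$
$$0\leq\langle z,\Gamma'z\rangle\leq Cn^{-2j}\sum_{\gamma,a}|\theta_\gamma z_a|^2\leq Cn^{-j}|z|^2.$$
This proves (a).

Applying \ref{matrix} to the adjoint of the matrix $(\theta_{\gamma a})$, we get for every vector $z$
$$\sum_a|\xi_a^*z|^2\leq Cn^{-2j}(n^j+n)\sum_\gamma|\theta_\gamma z|^2\leq C|z|^2.$$
Since $\tr G\leq\sum\xi_a\xi_a^*+R$, this proves (b). For (c), interchange the two middle factors in each term of $\sum\xi_a^*\xi_a$. The anticommutators add up to $R$.
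\end{proof}

\section{The beginning of the rows}\label{start}

Let $\EE$ denote the average over the unit sphere. If $f$ is homogeneous of total degree $2k$ in $x,\bar x$, then
\begin{equation}\label{radial}
\int f\,d\omega=(n)_k\,\EE f,\qquad (n)_k=n(n+1)\cdots(n+k-1).
\end{equation}

The next proposition is the central step. As in the division theorems of H\"ormander \cite{H} and Skoda \cite{S}, we take a pointwise homotopy for the Koszul complex and estimate its $\bar\partial$-derivatives. Here the coefficients of the homotopy are the operators $\xi_a$. To make them commute with the differential, we let them act on a small portion of the exterior factors, which is split off beforehand. The splitting is a weighted version of the comultiplication in \cite[Section 2]{BCR2}.

\begin{prop}\label{step}
Let $e\leq n$ and let $u\in\bigwedge^pW\otimes S_e$ be harmonic with $\EE|u|^2=1$. Set $s_i=\EE\langle u,A_iu\rangle$ and $\kappa=1/(d(4d+2))$. Then
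$$s_j\leq C(s_{j+1}+1/n)^\kappa\qquad\text{for }2\leq j\leq d-1.$$
\end{prop}

\begin{proof}
Set $\varepsilon=s_{j+1}+1/n$ and $\delta=\varepsilon^{1/(2d+1)}$. Since $s_j\leq C$, we may assume $\delta\leq1/d$.

\smallskip
\noindent\emph{Step 1: splitting.} Let $\delta_0=1-d\delta$ and $\delta_1=\dots=\delta_d=\delta$. The isometry $w\mapsto(\sqrt{\delta_l}\,w)_{l=0}^d$ induces an isometry
$$J:\textstyle\bigwedge W\to\bigwedge(W^{d+1})=(\bigwedge W)^{\otimes(d+1)}.$$
An upper index $l$ marks operators formed from contractions on the $l$-th copy of $W$. Contractions on one copy anticommute with the contractions on the other copies and with their adjoints. For every contraction $\eta$ we have
\begin{equation}\label{split}
\eta^lJ=\sqrt{\delta_l}\,J\eta.
\end{equation}
Let $\tilde u=Ju$, and let $\phi_0$ be multiplication by $\theta^0$. Then $\theta^0\tilde u=0$. The numbers $\sigma_i(\tilde u)$, formed with $\theta^0$, equal $\delta_0\sigma_i(u)$. So \ref{parts}(b) and (\ref{harm}) give $\|\phi_0^*\tilde u\|^2=d\delta\binom ed\|u\|^2$. By (\ref{radial}) and $e\leq n$,
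\begin{equation}\label{almost}
\EE|\phi_0^*\tilde u|^2\leq C\delta n^{2d}.
\end{equation}

Now define
$$h=\sum_{|\alpha|=d}\theta_\alpha^{0*}\,\xi^1_{\alpha_1}\cdots\xi^d_{\alpha_d},\qquad v=h\tilde u.$$
We apply \ref{parts}(a) to $\tilde u$ and $v$. With $k=e+d(d-j)$, the integrand of the $i$-th term has total degree $2(k-i)$, and the one on the left has total degree $2(k-d)$. We divide by $(n)_k$ and use $(n)_{k-i}/(n)_k\leq n^{-i}$ and (\ref{almost}). The result is
\begin{equation}\label{basic}
|\EE\langle\tilde u,\theta^0v\rangle|\leq C(\delta\,\EE|v|^2)^{1/2}+\sum_{i=1}^dn^{-i}\,\EE\Big|\sum_{|\beta|=i}\langle\tilde u,\theta_\beta^0(\bar\partial^\beta h)\tilde u\rangle\Big|.
\end{equation}
In the next three steps we estimate the three parts of (\ref{basic}) at a point $x$ of the unit sphere.

\smallskip
\noindent\emph{Step 2: the left side.} The $\xi_a^l$ commute with $\theta^0$, and $\theta^0\tilde u=0$. By (\ref{car}) and (\ref{euler}),
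$$\theta^0v=(d-j)^dA_j^1\cdots A_j^d\,\tilde u.$$
In a suitable orthonormal basis of $W$, with dual contractions $\iota_w$, we have $A_j=\sum_wt_w\iota_w^*\iota_w$ and $0\leq t_w\leq Cn^{-j}$. Consider the exterior product of a subset $\Sigma$ of this basis. It is an eigenvector of $A_j$ with eigenvalue $t=\sum_{w\in\Sigma}t_w$. By (\ref{split}) it is an eigenvector of $J^*A_j^1\cdots A_j^dJ$ with eigenvalue $\delta^d\sum t_{w_1}\cdots t_{w_d}$, the sum being taken over sequences of distinct elements of $\Sigma$. This sum is at least $(t-C/n)_+^d$, where $y_+=\max(y,0)$. Jensen's inequality gives
\begin{equation}\label{left}
\EE\langle\tilde u,\theta^0v\rangle\geq\delta^d(s_j-C/n)_+^d.
\end{equation}

\smallskip
\noindent\emph{Step 3: the norm of $v$.} By \ref{ppt} and \ref{xi},
$$|v|^2\leq C\Big\langle\tilde u,\prod_{l=1}^d(\tr G^l+C/n)\tilde u\Big\rangle\leq C|\langle\tilde u,Q^1\cdots Q^d\tilde u\rangle|+C|u|^2/n.$$
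In each term of $Q^1\cdots Q^d$ the $2d$ adjoints can be moved to the left of the $2d$ contractions at the cost of a sign. So (\ref{split}) shows that $\langle\tilde u,Q^1\cdots Q^d\tilde u\rangle=\delta^{2d}z$, where $z$ does not depend on the parameter $\delta\in(0,1/d]$ used to define $J$. The operator $Q$ has norm at most $C$. Choosing the parameter $1/d$ therefore shows that $|z|\leq C|u|^2$. Hence
\begin{equation}\label{normv}
\EE|v|^2\leq C(\delta^{2d}+1/n).
\end{equation}

\smallskip
\noindent\emph{Step 4: the derivatives of $h$.} We have $\bar\partial^\beta\xi_a=n^{-j}\sum_\gamma\theta_{\gamma\beta}^*\theta_{\gamma a}$. By the Leibniz rule, the $i$-th sum over $\beta$ in (\ref{basic}) splits into at most $d^i$ sums, one for each distribution of the derivatives among $\xi^1,\dots,\xi^d$. Fix a distribution. Let $I\neq\emptyset$ be the set of those $l$ that receive $i_l\geq1$ derivatives, so that $\sum_{l\in I}i_l=i$. Up to sign the corresponding sum is $n^{-j|I|}\sum_{\gamma}\langle X_\gamma,Y_\gamma\rangle$. Here $\gamma=(\gamma_l)_{l\in I}$ runs through the families of words of length $j$, and
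$$X_\gamma=\sum_{|\beta_l|=i_l}\ \prod_{l\in I}\theta^l_{\gamma_l\beta_l}\ \theta_\beta^{0*}\,\tilde u,\qquad
Y_\gamma=\sum_{|\alpha|=d}\theta_\alpha^{0*}\prod_{l\in I}\theta^l_{\gamma_l\alpha_l}\prod_{l\notin I}\xi^l_{\alpha_l}\,\tilde u,$$
where $\beta$ is the concatenation of the words $\beta_l$.

The vector $(\theta_\beta^{0*}\tilde u)_\beta$ has squared norm at most $Cn^i|u|^2$. We obtain $(X_\gamma)$ from it by applying the matrices $(\theta^l_{\gamma_l\beta_l})$ one after the other. Since $n^j+n^{i_l}\leq2n^{j+i_l-1}$, Lemma \ref{matrix} gives
$$\sum_\gamma|X_\gamma|^2\leq Cn^{2i+(j-1)|I|}|u|^2.$$
For $(Y_\gamma)$ we use \ref{ppt} with the matrix $G'$ in the places $l\in I$ and the matrix $G$ in the others. By \ref{xi} and (\ref{split}), and because $I$ is not empty,
\begin{align*}
\sum_\gamma|Y_\gamma|^2&\leq Cn^{(j+1)|I|}\Big\langle\tilde u,\prod_{l\in I}(A^l_{j+1}+C/n)\tilde u\Big\rangle\\
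&\leq Cn^{(j+1)|I|}\big(\langle u,A_{j+1}u\rangle+|u|^2/n\big).
\end{align*}
In the Cauchy--Schwarz inequality these powers of $n$ cancel exactly against $n^{-i-j|I|}$. Thus the last term of (\ref{basic}) is at most $C\sqrt\varepsilon$.

\smallskip
\noindent\emph{Step 5: conclusion.} We have $n^{-1/2}\leq\sqrt\varepsilon=\delta^{d+1/2}$. Inserting (\ref{left}), (\ref{normv}) and Step 4 into (\ref{basic}), we find
$$\delta^d(s_j-C/n)_+^d\leq C\delta^{d+1/2}.$$
Therefore $s_j\leq C/n+C\delta^{1/(2d)}\leq C\varepsilon^\kappa$.
\end{proof}

\begin{thm}\label{main}
For every $d\geq3$ there is a constant $C$ with the following property. If $e\geq d$ and $H_p(e)\neq0$, then
$$p\geq e^d\,(2+n/e)^{-C}.$$
In particular, for $\max(d,\varepsilon n)\leq e\leq n(d-1)$ the least $p$ with $H_p(e)\neq0$ has order $e^d$, with constants depending only on $d$ and $\varepsilon>0$.
\end{thm}

\begin{proof}
After adding variables we may assume $n\geq e$. Let $u$ and $s_i$ be as in \ref{step}, and set
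$$\rho=s_d+1/n=d!\,p/n^d+1/n.$$
Then $\rho\leq C$, and descending induction with \ref{step} gives $s_j\leq C\rho^{\kappa^d}$ for $2\leq j\leq d$. By (\ref{radial}) we have $\sigma_j(u)\leq Cn^ds_j\|u\|^2$. In (\ref{harm}) the term $\sigma_0$ vanishes and $\sigma_1$ has a negative sign. Hence
$$(e/d)^d\leq\binom ed\leq Cn^d\rho^{\kappa^d}.$$
So $\rho\geq B^{-c}$, where $B=2+n/e$ and $c$ depends only on $d$.

If $n\geq2B^c$, it follows that $p\geq n^dB^{-c}/(2\,d!)$. Otherwise $e\leq n<2B^c$. Since $H_0(e)=0$, we then have $p\geq1\geq e^d2^{-d}B^{-cd}$. In both cases $p\geq e^dB^{-C}$. The upper bound of the same order is (\ref{range}).
\end{proof}

\begin{cor}\label{proportion}
Given $d\geq3$ and $\varepsilon>0$, there is a $\delta>0$ such that for all large $n$ and all $e$ with $\varepsilon n\leq e\leq(d-1-\varepsilon)n$,
$$H_p(e)\neq0\quad\Longrightarrow\quad\delta N\leq p\leq(1-\delta)N.$$
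Moreover, the first $o(N)$ columns of the Betti table of $S^{(d)}$ have nonzero entries only in the first $o(n)$ rows.
\end{cor}

\begin{proof}
Combine \ref{main} with (\ref{dual}) and $N\sim n^d/d!$.
\end{proof}

\begin{rem}
The constant in \ref{main} is effective but very large, whereas (\ref{range}) predicts that any $\delta<(\varepsilon/(d-1))^d$ will do in \ref{proportion}. The dependence on $n/e$ enters through the bounds $A_i\leq C$, which compare $\sigma_i$ with $n^d$ and not with $e^d$.
\end{rem}

\end{document}
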